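\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{Variational Principle of KPP Front Speeds\\ in Incompressible Random Flows\\
under Sharp Moment Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the variational principle of Kolmogorov--Petrovsky--Piskunov (KPP) front speeds for
every locally bounded, space-time stationary ergodic, incompressible flow on $\R^d$ with a finite
first moment. The flow may be unbounded in both space and time, and no mixing is assumed.
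Almost surely, the rescaled solution converges in $L^1_{\loc}$ to the indicator function of a
nonrandom convex set. The convergence is locally uniform off the boundary of this set if the flow
has a moment of order $p>d+1$. If the speeds are finite, $p>(d+2)/2$ is enough. The condition
$p>(d+2)/2$ also identifies the function in the variational formula with an almost sure Lyapunov
exponent. Counterexamples show that the three exponents $1$, $(d+2)/2$ and $d+1$ are sharp.
The proofs combine a large scale Harnack inequality in measure, subadditivity along good points,
and the iterations of Moser and De Giorgi.
\end{abstract}

\section{Introduction}

A reaction front carried by a random flow is a basic model of a premixed turbulent flame, and of
a population invading a moving fluid (see \cite{Xin1} and references). For KPP reactions one
expects the large time speed of the front to be determined by a linear problem, through a
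variational formula. G\"artner and Freidlin \cite{GF,Fr} found this formula for periodic media.
Nolen and Xin \cite{NX07} proved it for Gaussian shear flows that are periodic in space and have
integrable correlations in time. In this paper we prove it for stationary ergodic
incompressible flows with a finite mean, and we determine how many more moments are needed for
its pointwise versions.

We study the equation
\begin{equation}\label{kpp}
u_t+V(t,x)\cdot\nabla u=\tfrac12\Delta u+f(u),\qquad t>0,\quad x\in\R^d,\quad d\ge2 .
\end{equation}
Here $f\in C^1([0,1])$, $f(0)=f(1)=0$, and $0<f(u)\le f'(0)u$ on $(0,1)$. We write $r=f'(0)$.
The initial datum $u_0:\R^d\to[0,1]$ is measurable, compactly supported, and not almost everywhere
zero. Points of space-time are written $z=(t,x)$, $z'=(t',x')$, and so on.

The flow is a random field over a probability space $(\Omega,\mathcal F,Q)$. Our standing
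assumptions are the following.
\begin{itemize}
\item[\bf A1:] (Stationarity) There is a jointly measurable group $(\tau_z)_{z\in\R^{1+d}}$ of
measure preserving maps of $\Omega$ such that $V(z,\omega)=V(0,\tau_z\omega)$.
\item[\bf A2:] (Ergodicity) An event invariant under all the $\tau_z$ has probability $0$ or $1$.
\item[\bf A3:] (Incompressibility) Almost surely, $V$ is locally bounded and $\nabla\cdot V=0$ in
the sense of distributions.
\item[\bf A4:] (Finite mean) $E_Q|V(0)|<\infty$. We put $\bar V=E_Q V(0)$.
\end{itemize}
Local boundedness is a qualitative condition: no moments of the local suprema are assumed.
For a random variable $Z$ we write $Z(z)=Z(\tau_z\omega)$. The pointwise results use one more
condition, in which $1<p<\infty$:
\begin{itemize}
\item[\bf M$_p$:] $|V(t,x)|\le m(t)+g(t,x)$, where $m,g\ge0$ are stationary, $m$ does not depend on
$x$, and $E_Q\,m+E_Q\,g^p<\infty$.
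\end{itemize}
This holds if $E_Q|V(0)|^p<\infty$. It holds for every $p$, with $g=0$, if
$E_Q\sup_x|V(0,x)|<\infty$.

For fixed $\omega$, the linear part of \eqref{kpp} is associated with the backward diffusion
\begin{equation}\label{sde}
dY^{t,x}(s)=-V(t-s,Y^{t,x}(s))\,ds+dW(s),\qquad Y^{t,x}(0)=x,
\end{equation}
where $W$ is a Wiener process with law $P$ and expectation $E$. For $t<t'$, let $G(z,z')$ be the
density of $Y^{t',x'}(t'-t)$ at the point $x$. It is the fundamental solution of
$\partial_t+V\cdot\nabla-\frac12\Delta$ with pole $z$. We check in Appendix A that the diffusion
does not explode, so that \eqref{kpp} has a unique solution with values in $[0,1]$. Put
\[
\Phi_\lambda(t,x)=E\big[e^{\lambda\cdot(x-Y^{t,x}(t))}\big],\qquad\lambda\in\R^d .
\]

Our first result produces the function $\mu$ that enters the variational formula.
Convergence \emph{locally in measure} means convergence in Lebesgue measure on each compact subset.

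\begin{lem}\label{lem:mu}
Assume A1--A4.
\begin{itemize}
\item[(i)] There is a nonrandom convex function $I$ on $\R^d$, with
$0\le I(v)\le\frac12|v-\bar V|^2$, such that almost surely
\begin{equation}\label{ldp}
\lim_{N\to\infty}\frac1N\log G(0,Nz)=-t\,I(x/t)
\end{equation}
locally in measure on $\{t>0\}$. We define
$\mu(\lambda)=f'(0)+\sup_v\,[\lambda\cdot v-I(v)]\in(-\infty,\infty]$.
\item[(ii)] Suppose that M$_p$ holds with $p>(d+2)/2$. Then almost surely \eqref{ldp} holds locally
uniformly, and for every $\lambda$ not on the boundary of $\{\mu<\infty\}$ and every $R$,
\begin{equation}\label{lyap}
\mu(\lambda)=f'(0)+\lim_{t\to\infty}\frac1t\log\Phi_\lambda(t,x)\qquad\text{uniformly for }|x|\le Rt .
\end{equation}
\end{itemize}
\end{lem}

For unit vectors $e$, define the front speeds and the spreading set by
\begin{equation}\label{var}
c^*(e)=\inf_{s>0}\frac{\mu(se)}{s},\qquad S=\{v\in\R^d:\ v\cdot e\le c^*(e)\text{ for all }e\}.
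\end{equation}
Since $I$ is finite and convex with $I(\bar V)=0<r$, convex duality gives $S=\{I\le r\}$,
$\inte S=\{I<r\}$ and $c^*(e)=\sup_{v\in S}v\cdot e$. The set $S$ contains the ball of radius
$\sqrt{2r}$ about $\bar V$. It is bounded if and only if $I$ grows at least linearly, that is, if
and only if $\mu$ is finite near $0$. Infinite speeds do occur, for example in steady Gaussian
shears on the whole space \cite{Xin3}, and the theorems include that case.

\begin{theo}[Upper bound on front speed]\label{th:up}
Assume A1--A4. Almost surely, the following hold as $t\to\infty$, for all $f$ and $u_0$.
\begin{itemize}
\item[(i)] The function $v\mapsto u(t,tv)$ tends to $0$ in $L^1_{\loc}(\R^d\setminus S)$.
\item[(ii)] If M$_p$ holds with $p>(d+2)/2$, the convergence is uniform on compact sets disjoint
from $S$. If in addition $S$ is bounded, it is uniform on closed sets disjoint from $S$.
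\end{itemize}
\end{theo}

\begin{theo}[Lower bound on front speed]\label{th:low}
Assume A1--A4. Almost surely, the following hold as $t\to\infty$, for all $f$ and $u_0$.
\begin{itemize}
\item[(i)] The function $v\mapsto u(t,tv)$ tends to $1$ in $L^1_{\loc}(\inte S)$.
\item[(ii)] The convergence is uniform on compact subsets of $\inte S$ if M$_p$ holds with
$p>d+1$, or if $S$ is bounded and M$_p$ holds with $p>(d+2)/2$.
\end{itemize}
\end{theo}

The boundary of $S$ has measure zero. Thus A1--A4 alone imply that $u(t,t\,\cdot)\to\mathbf 1_S$
in $L^1_{\loc}(\R^d)$ almost surely. None of the exponents above can be improved.

\begin{theo}[Sharpness of the moment conditions]\label{th:sharp}
Fix $d\ge2$, $f$ and $u_0$.
\begin{itemize}
\item[(i)] There is a flow satisfying A1--A3, with $E_Q|V(0)|^p<\infty$ for all $p\in(0,1)$, for
which $u(t,t\,\cdot)$ has no nonrandom limit in $L^1_{\loc}$, even in law.
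\item[(ii)] There is a flow satisfying A1--A4, with $E_Q|V(0)|^{d+1}<\infty$ and $\bar V=0$, so that
$0\in\inte S$, for which almost surely
\begin{equation}\label{cold}
\liminf_{t\to\infty}\ \inf_{|v|\le\delta}u(t,tv)=0\qquad\text{for all }\delta>0 .
\end{equation}
\item[(iii)] There is a flow satisfying A1--A4, with $E_Q|V(0)|^{(d+2)/2}<\infty$, $\bar V=0$ and
$S$ bounded, for which almost surely \eqref{cold} holds and
\begin{equation}\label{hot}
\limsup_{t\to\infty}\ \sup_{|v+ce_1|\le\delta}u(t,tv)=1\qquad\text{for all }c,\delta>0 .
\end{equation}
For this flow \eqref{lyap} also fails, at some interior point of $\{\mu<\infty\}$.
\end{itemize}
\end{theo}

The closest earlier result is the sequel \cite{NX09} to \cite{NX07}. It treats stationary ergodic
incompressible flows under a second moment condition on the supremum of $|V|$ over all of space.
Such a flow may become large at large times, but it is bounded in $x$. This excludes, for instance,
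every nondegenerate Gaussian field whose correlations decay in space. The spreading theorems of
\cite{NX07,NX09} fall under the case $g=0$ of M$_p$, in which we need only a first moment
(Section \ref{sec:bounds}). For bounded drifts, the linear problem also belongs to the
homogenization theory of Kosygina and Varadhan \cite{KV}. Zlato\v s \cite{Zl} and Zhang and
Zlato\v s \cite{ZZ} homogenize KPP equations with random diffusion and reaction and with
compressible drift, which we do not consider. Their drift is bounded, with a restriction on its
size, and their media are periodic or mixing in time. To our knowledge, Theorems \ref{th:up} and
\ref{th:low} are the first spreading theorems for general stationary flows in dimension $d\ge2$
that are unbounded in space. We also show that the speeds are finite for all continuous Gaussian
flows with the temporal decorrelation assumed in \cite{NX07}, without periodicity or shear structure.

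Under A4 alone, the cost $-\log G$ need not be integrable, so the subadditive ergodic theorem does
not apply directly. Our main observation is that incompressibility gives a Harnack inequality in
measure at ballistic scales as soon as the rescaled flow is weakly close to its mean in $L^1$.
Chaining it over dyadic scales bounds the cost between two good points by a nonrandom multiple of
their distance, whatever lies between them.

Several of the tools are borrowed. The passage from large deviations to the nonlinear equation
follows Freidlin \cite{Fr}, as in \cite{NX07}, and the use of subadditivity for the rate function
follows \cite{NX07,NX09}. The Harnack inequality in measure rests on the logarithmic estimates of
Nash and Moser \cite{Na,Mo}. Subadditivity along a random sequence of good points appears in
\cite{GM} for percolation and in \cite{CS} for the G-equation. The contrast between weak and uniform
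shape theorems is familiar from first passage percolation \cite{CD,Bo}. The exponent $(d+2)/2$ is
the known threshold for local boundedness of solutions with a divergence-free drift \cite{NU,AD}.
Albritton and Dong \cite{AD} also explain the special role of drifts in $L^1_tL^\infty_x$, and our
counterexamples adapt their idea of transporting a small ball faster than diffusion can act.

Section 2 states the large deviation estimates and deduces Theorem \ref{th:up}. Section 3 proves
Theorem \ref{th:low} from three lemmas, the first of which is proved in Section 4. Section 5 contains
the large deviation estimates under A4, and is the core of the paper. Section 6 gives bounds on the
speeds and proves Theorem \ref{th:sharp}, and Section 7 concludes. The local parabolic estimates are
in Appendix A, and Lemma \ref{lem:mu}(ii) is proved in Appendix B. Section 5 and the appendices do
not use the theorems.

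\section{Proof of Theorem \ref{th:up}}

We work in the ballistic scaling. For real $N\ge1$ put $V_N(z)=V(Nz)$, $u_N(z)=u(Nz)$ and
\[
\cP_N=\partial_t+V_N\cdot\nabla-\frac1{2N}\Delta,\qquad\text{so that}\qquad \cP_Nu_N=Nf(u_N).
\]
The multiparameter ergodic theorem \cite[Chapter 7]{JKO} states that if $E_Q|Z|<\infty$, then almost
surely
\begin{equation}\label{erg}
\lim_{N\to\infty}\int_\Sigma Z(Nz)\,dz=|\Sigma|\,E_QZ\qquad\text{for every box }\Sigma\subset\R^{1+d}.
\end{equation}
Taking $Z=(|V|-k)_+$, $k\in\mathbb N$, we see that $V_N$ is uniformly integrable on compact sets.

Write $e_0=(1,0)\in\R^{1+d}$ and $H=\mu-r$. Put $L(t,x)=tI(x/t)$ for $t>0$, and $L=+\infty$ for
$t\le0$. The next two propositions are proved in Section \ref{sec:ld} and in Appendix B,
respectively. The first contains Lemma \ref{lem:mu}(i).

\begin{prop}\label{prop:meas}
Assume A1--A4. There is a nonrandom convex function $I$ with $0\le I(v)\le\frac12|v-\bar V|^2$ such
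that, for each fixed $z_0$, almost surely as $N\to\infty$,
\begin{align}
N^{-1}\log G(z_0,Nz)&\to-L(z)&&\text{locally in measure on }\{t>0\},\label{one}\\
N^{-1}\log G(Nz,Nz')&\to-L(z'-z)&&\text{locally in measure on }\{(z,z'):t<t'\}.\label{two}
\end{align}
\end{prop}

\begin{prop}\label{prop:unif}
Assume also M$_p$ with $p>(d+2)/2$. Almost surely, \eqref{one} and \eqref{two} hold locally
uniformly. Moreover, if $H(\lambda)<\infty$ and $\eta,R>0$, there is $N_0$ such that
\begin{equation}\label{tail}
\log G(z,z')\le-\lambda\cdot(x'-x)+H(\lambda)(t'-t)+\eta|z'-z|
\end{equation}
whenever $t<t'$, $|z'-z|\ge N_0$ and $|z'|\le R|z'-z|$.
\end{prop}

If $S$ is bounded, we may take $\lambda=\pm\delta e_i$ in \eqref{tail}, with $\delta$ small. This
gives constants $c,C>0$, independent of $R$, such that in the same range
\begin{equation}\label{tail2}
G(z,z')\le e^{C(t'-t)-c|x'-x|}.
\end{equation}

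Let $\zeta(u)=f(u)/u$ and $\zeta(0)=r$. For any stopping time $\sigma\le t$, the Feynman--Kac
formula reads, with $Y=Y^{t,x}$,
\begin{equation}\label{fk}
u(t,x)=E\Big[e^{\int_0^\sigma\zeta(u(t-s,Y(s)))\,ds}\,u(t-\sigma,Y(\sigma))\Big].
\end{equation}
Since $0\le\zeta\le r$, there are $c,C>0$, depending on $\omega$ and $u$, such that
\begin{equation}\label{sand}
c\,G(2e_0,z)\le u(z)\le Ce^{rt}G(-e_0,z)\qquad\text{for }t\ge3 .
\end{equation}
Indeed, the upper bound follows from $u_0\le C\,G(-e_0,(0,\cdot))$ and the Chapman--Kolmogorov
equation. For the lower bound, use $u(z)\ge\int_{B_1}G((1,y),z)u(1,y)\,dy$ and apply the local Harnack
inequality to $G(\cdot,z)$.

By \eqref{sand} and \eqref{one}, $u_N\to0$ locally in measure on $\{t>0,\ L>rt\}$. To pass to a
fixed time, let $0\le\phi\in C_c^\infty(\R^d)$. Since $\cP_Nu_N\ge0$ and $\nabla\cdot V_N=0$,
\begin{equation}\label{slice}
\int\phi\,u_N(s,x)\,dx\le\int\phi\,u_N(s',x)\,dx
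+C_\phi\int_s^{s'}\!\!\int_{\operatorname{supp}\phi}(1+|V_N|),\qquad 0<s<s'.
\end{equation}
Let $\phi$ be supported in $\R^d\setminus S=\{I>r\}$. Take $s=1$ and average over
$s'\in(1,1+\delta)$. For small $\delta$, \eqref{erg} gives
$\limsup_N\int\phi\,u_N(1,x)\,dx\le C\delta$. Letting $\delta\to0$ proves (i).

Under the hypothesis of (ii), \eqref{one} is locally uniform. Then \eqref{sand} shows that
$u(t,tv)\to0$ uniformly on compact subsets of $\{I>r\}$. If $S$ is bounded, \eqref{sand} and
\eqref{tail2} also give uniform convergence outside a large ball. This proves Theorem \ref{th:up}.
\qed

\section{Proof of Theorem \ref{th:low}}

Let $\cC=\{z:t>0,\ L(z)<rt\}$ be the open cone over $\inte S$. We need three lemmas. The first says
that $u$ is not exponentially small in most of this cone. It is proved in the next section.

\begin{lem}\label{lem:low}
Assume A1--A4. Almost surely, $u_N^{1/N}\to1$ locally in measure on $\cC$.
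\end{lem}

The other two turn convergence in measure into uniform convergence. They are proved in Appendix A.

\begin{lem}\label{lem:moser}
Assume M$_p$ with $p>(d+2)/2$. Almost surely, for every point $z_0$ and every bounded open
neighborhood $O$ of $z_0$, there are a neighborhood $O_1$ of $z_0$ and a constant $C$ such that
\begin{equation}\label{moser}
\sup_{O_1}U^\beta\le(C\beta)^C\int_OU^\beta\qquad\text{for all }N\ge C,\ \beta\ge C,
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $U=h^{1/N}$, where $h\ge0$ and $\cP_Nh=0$ in $O$;
\item[(b)] $U=h^{-1/N}$, where $h>0$ and $\cP_Nh\ge0$ in $O$.
\end{itemize}
The same holds for the adjoint operator $\cP_N^*=-\partial_t-V_N\cdot\nabla-\frac1{2N}\Delta$.
\end{lem}

\begin{lem}\label{lem:dg}
Assume M$_p$ with $p>d+1$. Almost surely, if $u_N\to1$ locally in measure on an open subset of
$\{t>0\}$, then $u_N\to1$ locally uniformly there.
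\end{lem}

We will use two elementary facts several times. First, if $h>0$, $\alpha\ne0$ and $q=h^\alpha$, then
\begin{equation}\label{power}
\cP_Nq=\alpha q\,\frac{\cP_Nh}{h}+\frac{1-\alpha}{2N\alpha}\,\frac{|\nabla q|^2}{q}.
\end{equation}
Second, let $\zeta_\theta=\min_{[0,\theta]}\zeta>0$ for $\theta\in(0,1)$, and note that
$\zeta_\theta\to r$ as $\theta\to0$. For $0<s<t$ and $A\subset\R^d$,
\begin{equation}\label{grow}
u(s,\cdot)\ge\theta e^{-\zeta_\theta(t-s)}\ \text{ on }A
\quad\Longrightarrow\quad u(t,x)\ge\theta\int_AG((s,y),(t,x))\,dy\ \text{ for all }x.
\end{equation}
To see this, apply \eqref{fk}, stopping when $u$ is first at least $\theta$ along the path, or at time
$t-s$ if that comes earlier. In either case the quantity under the expectation is at least $\theta$
on the event $\{Y(t-s)\in A\}$.

We now prove (i). Let $q=u_N^{1/N}\le1$. By \eqref{power}, $\cP_Nq\ge q\,\zeta(u_N)$. Hence, for
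$0\le\phi\in C_c^\infty(\cC)$,
\[
\int\phi\,q\,\zeta(u_N)\,dz\le\int\phi\,\cP_N(q-1)\,dz
=\int(1-q)\Big(\phi_t+V_N\cdot\nabla\phi+\frac{\Delta\phi}{2N}\Big)dz .
\]
The right side tends to $0$, by Lemma \ref{lem:low} and the uniform integrability of $V_N$. So
$\zeta(u_N)\to0$, and therefore $u_N\to1$, locally in measure on $\cC$. Now use \eqref{slice} with
$\phi$ supported in $\inte S$ and $s'=1$, and average over $s\in(1-\delta,1)$. For small $\delta$ we
get $\liminf_N\int\phi\,u_N(1,x)\,dx\ge\int\phi-C\delta$. This proves (i).

If $p>d+1$, part (ii) follows from Lemma \ref{lem:dg} applied on $\cC$. Suppose instead that
$p>(d+2)/2$ and that $S$ is bounded. Apply Lemma \ref{lem:moser}(b) to $h=u_N+e^{-N}$. Here $U\le e$,
and $U\to1$ locally in measure on $\cC$. Letting $N\to\infty$ and then $\beta\to\infty$ in
\eqref{moser} shows that $u_N\ge e^{-o(N)}$ locally uniformly on $\cC$.

Let $F\subset\inte S$ be compact, and choose $\epsilon>0$ so that its closed
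$\epsilon$-neighborhood $F'$ lies in $\inte S$. For small $\delta$ we have
$\{1-\delta\}\times F'\subset\cC$. For any $\theta<1$ and large $N$, we may then apply \eqref{grow}
with $s=(1-\delta)N$, $t=N$ and $A=NF'$. Since $G$ has total mass one, \eqref{tail2} gives
\[
u(N,Nv)\ge\theta\Big(1-\int_{|y|>\epsilon N}e^{C\delta N-c|y|}\,dy\Big)\qquad\text{for all }v\in F .
\]
The integral tends to $0$ if $C\delta<c\epsilon$. As $\theta<1$ is arbitrary, Theorem \ref{th:low}
follows. \qed

\section{Proof of Lemma \ref{lem:low}}

We advance along a ray in short steps. In each step the reaction recovers what transport has lost.
Fix $z\in\cC$ and an integer $n\ge1$, and put $\xi=z/n$. Choose $\theta\in(0,1)$ and numbers
$\ell',\ell$ with
\[
L(\xi)<\ell'<\ell<\zeta_\theta\,t/n .
\]
We claim that each point $j\xi$, $j\ge1$, has a neighborhood $O_j$ such that
\begin{equation}\label{ind}
\big|O_j\cap\{u_N<e^{-\ell N}\}\big|\to0\qquad\text{as }N\to\infty .
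\end{equation}
For $j=1$ this follows from \eqref{sand} and \eqref{one}. Assume it for $j$. Shrink $O_j$ to a small
cylinder $J\times B$, and choose $O_{j+1}$ small, so that
\[
L(z''-z')<\ell'\quad\text{and}\quad\zeta_\theta(t''-t')>\ell
\qquad\text{for all }z'\in\overline{O_j},\ z''\in\overline{O_{j+1}} .
\]
Let $A_N=O_j\cap\{u_N\ge e^{-\ell N}\}$. We apply \eqref{grow} to each time slice of $NA_N$ and
average over the slices. The result is
\[
u_N(z'')\ge\frac{\theta N^d}{|J|}\int_{A_N}G(Nz',Nz'')\,dz',\qquad z''\in O_{j+1}.
\]
By \eqref{two} and Fubini's theorem, for all $z''\in O_{j+1}$ outside a set of measure $o(1)$, the
inequality $G(Nz',Nz'')\ge e^{-\ell'N}$ holds on at least three quarters of $O_j$. By \eqref{ind},
$A_N$ also fills three quarters of $O_j$ when $N$ is large. For these $z''$ we obtain
$u_N(z'')\ge ce^{-\ell'N}\ge e^{-\ell N}$. This proves the claim.

Taking $j=n$, we find that $u_N^{1/N}\ge e^{-rt/n}$ in a neighborhood of $z$, outside a set of
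measure $o(1)$. A compact subset of $\cC$ is covered by finitely many such neighborhoods. Since $n$
is arbitrary and $u_N\le1$, the lemma follows. \qed

\section{Proof of Large Deviation Estimates}\label{sec:ld}

Here we prove Proposition \ref{prop:meas}, using only A1--A4. Enumerate the boxes in $\R^{1+d}$ with
rational vertices as $\Sigma^1,\Sigma^2,\dots$. Call the rescaled field $V_N$ \emph{$n$-regular} if,
for all positive integers $i,k\le n$,
\[
\Big|\int_{\Sigma^i}(V_N-\bar V)\Big|\le\frac1n,\qquad
\int_{\Sigma^i}(|V_N|-k)_+\le|\Sigma^i|\,E_Q(|V(0)|-k)_++\frac1n .
\]
By \eqref{erg}, almost surely, for each $n$ the field $V_N$ is $n$-regular for all large $N$. A
sequence of fields whose $n$th term is $n$-regular is uniformly integrable on compact sets, and
converges to $\bar V$ weakly in $L^1_{\loc}$. We discard the invariant null set on which A3 fails.

The following is the Harnack inequality in measure. Put $L_0(t,x)=|x-t\bar V|^2/(2t)$.

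\begin{lem}\label{lem:harn}
Let $J$ be an open interval and let $\eta>0$. Let $\Sigma_1,\Sigma_2\subset J\times\R^d$ be compact,
with all times in $\Sigma_1$ less than all times in $\Sigma_2$. Put
$\ell=\max\{L_0(z'-z):z\in\Sigma_1,\ z'\in\Sigma_2\}$. There is a nonrandom $n$ with the following
property. If $N\ge n$, $V_N$ is $n$-regular, and $h>0$ solves $\cP_Nh=0$ in $J\times\R^d$, then
\[
|\Sigma_1\cap\{h\ge1\}|\ge\eta\quad\Longrightarrow\quad
\big|\Sigma_2\cap\{h<e^{-(\ell+\eta)N}\}\big|<\eta .
\]
\end{lem}

\begin{proof}
Suppose that there is a counterexample for every $n\ge2$, with scale $N=N_n$, rescaled field
$\tilde V_n$ and solution $h_n$. By concavity, $h_n/(1+h_n)$ is a supersolution. Let
$q_n=(h_n/(1+h_n))^{1/N}\in(0,1)$. By \eqref{power},
\begin{equation}\label{Fn}
F_n:=\partial_tq_n+\nabla\cdot(\tilde V_nq_n)-\frac{\Delta q_n}{2N}
\ \ge\ \frac12\Big(1-\frac1N\Big)\frac{|\nabla q_n|^2}{q_n}\ \ge\ \frac14|\nabla q_n|^2 .
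\end{equation}
The fields $\tilde V_n$ are bounded in $L^1_{\loc}$. Testing \eqref{Fn} with nonnegative functions
therefore shows that $F_n$ is bounded in $L^1_{\loc}$ and that $\nabla q_n$ is bounded in $L^2_{\loc}$.

Let $q_n^\delta$ be the mollification of $q_n$ in $x$ at scale $\delta$. On compact sets,
$\|q_n-q_n^\delta\|_{L^2}\le C\delta$ uniformly in $n$. For fixed $\delta$, the definition of $F_n$
shows that $q_n^\delta$ is bounded in $W^{1,1}_{\loc}(J\times\R^d)$. So $(q_n)$ is precompact in
$L^1_{\loc}$, and along a subsequence $q_n\to q$ almost everywhere.

By Egorov's theorem and uniform integrability, $\tilde V_nq_n\to\bar Vq$ weakly in $L^1_{\loc}$. For
$\xi\in\R^d$, completing the square in \eqref{Fn} gives
$F_n+\xi\cdot\nabla q_n\ge-\frac12(1-1/N)^{-1}|\xi|^2q_n$. In the limit,
\[
\partial_tq+(\bar V+\xi)\cdot\nabla q+\tfrac12|\xi|^2q\ge0\qquad\text{for all }\xi\in\R^d,
\]
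in the sense of distributions. Mollify this inequality and integrate it along the segment from $z$ to
$z'$, with $\bar V+\xi=(x'-x)/(t'-t)$. We obtain $q(z')\ge e^{-L_0(z'-z)}q(z)$ for all Lebesgue points
$z,z'$ of $q$ with $t<t'$.

Now $q_n\ge2^{-1/N}$ on a subset of $\Sigma_1$ of measure at least $\eta$. So $q=1$ on a subset of
$\Sigma_1$ of positive measure, and hence $q\ge e^{-\ell}$ almost everywhere on $\Sigma_2$. Since
$h_n^{1/N}\ge q_n$, the measure of $\Sigma_2\cap\{h_n<e^{-(\ell+\eta)N}\}$ tends to $0$ along the
subsequence. This is a contradiction.
\end{proof}

Let $\Pi=\{0\}\times[-\frac12,\frac12]^d$. For $t<t'$ define the cost
\[
a(z,z')=-\log\ \min_{\xi,\xi'\in\Pi}G(z+\xi,z'+\xi').
\]
It is finite and continuous, and it is nonnegative because $G$ has mass one. The Chapman--Kolmogorov
equation gives
\begin{equation}\label{sub}
a(z,z'')\le a(z,z')+a(z',z'')\qquad\text{for }t<t'<t'' .
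\end{equation}
The local Harnack inequality, applied in each variable, gives a finite random variable $K_0$ such that
\begin{equation}\label{aG}
a(z-e_0,z'+e_0)-K_0(z)-K_0(z')\le-\log G(z,z')\le a(z,z')\qquad\text{for }t'-t\ge1 .
\end{equation}
The next bound replaces integrability of $a$. Its hypothesis concerns only the two endpoints.

\begin{lem}\label{lem:lip}
For each $\Lambda\ge1$ there are a constant $C_\Lambda$ and an almost surely finite random variable
$K=K_\Lambda\ge1$ such that
\[
a(z,z')\le C_\Lambda(t'-t)\qquad\text{if }\ t'-t\ge\max\{K(z),K(z')\}\ \text{ and }\ |x'-x|\le\Lambda(t'-t).
\]
\end{lem}

\begin{proof}
Let $D=[1,\frac32]\times\overline B_1$ and $\eta=|D|/2$. Choose one $n$ for which Lemma
\ref{lem:harn} holds in the three cases
\[
\begin{array}{llll}
\text{(I)}&J=(0,\infty),&\Sigma_1=D,&\Sigma_2=2D;\\
\text{(II)}&J=(0,\infty),&\Sigma_1=D,&\Sigma_2=[2,8]\times\overline B_{8\Lambda+1};\\
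\text{(III)}&J=(-4,0),&\Sigma_1=-2D,&\Sigma_2=-D.
\end{array}
\]
Let $C$ be the largest of the three values of $\ell+\eta$. Let $\nu(\omega)\ge n$ be the least power
of $2$ such that $V_N$ is $n$-regular for all $N\ge\nu$ that are powers of $2$. It is almost surely
finite.

When $\nu<\infty$, there is a finite random variable $K'\ge0$ with the following two properties. First,
$G(\xi,\cdot)\ge e^{-K'}$ on $\nu D$ for all $\xi\in\Pi$; this uses positivity and continuity of $G$.
Second, $\min_\Pi h\ge e^{-K'}\max_{-\nu D}h$ for every positive solution of $\cP_1h=0$ on
$\{t>-2\nu\}$; this is the local Harnack inequality. Put $K=\max\{8\nu,K'\}$.

Let $z,z'$ be as in the statement, $T=t'-t$, and let $N_*$ be the power of $2$ in $(T/8,T/4]$. Then
$N_*\ge\nu(z),\nu(z')$. Fix $\xi\in\Pi$ and put $h=G(z+\xi,\cdot)$, a positive solution at all times
after $t$. We start from the bound $h\ge e^{-K'(z)}$ on $z+\nu(z)D$, and carry a lower bound, valid on
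at least half of each set, along the chain
\[
z+\nu(z)D,\quad z+2\nu(z)D,\quad\dots,\quad z+N_*D,\quad z'-N_*D,\quad z'-\tfrac12N_*D,\quad\dots,
\quad z'-\nu(z')D .
\]
The increasing links use (I), with the origin at $z$, at the scales $N=\nu(z),\dots,N_*/2$. The middle
link uses (II), with the origin at $z$, at the scale $N_*$; note that $(z'-z)/N_*-D\subset\Sigma_2$.
The decreasing links use (III), with the origin at $z'$, at the scales $N=N_*/2,\dots,\nu(z')$; here
$t'-4N>t$, as required.

A link at scale $N$ loses a factor $e^{-CN}$, and the scales add up to at most $3N_*\le T$. The second
property of $K'$ then gives $h\ge e^{-CT-K'(z)-K'(z')}\ge e^{-(C+2)T}$ on $z'+\Pi$.
\end{proof}

We now prove Proposition \ref{prop:meas}.

\medskip\noindent{\bf Step 1: the limit along good points of a ray.}
Fix an integer $\Lambda\ge1$, and let $K=K_{\Lambda+1}$ and $C=C_{\Lambda+1}$. Fix a rational vector $v$
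with $|v|<\Lambda$ and an integer $M\ge1$, and let $A=\{K\le M\}$. By Poincar\'e recurrence, almost
every $\omega\in A$ returns to $A$ under the map $\tau_{M(1,v)}$ at times $0=n_0<n_1<\cdots$. The first
return map preserves the restriction of $Q$ to $A$, and $\int_An_1\,dQ\le1$ by Kac's lemma. These facts
do not require $\tau_{M(1,v)}$ to be ergodic.

Put $s_k=Mn_k$ and $\xi_k=s_k(1,v)$. The array $a(\xi_j,\xi_k)$ is nonnegative, subadditive, and
stationary under the return map. It is integrable, since $a(0,\xi_1)\le CMn_1$ by Lemma
\ref{lem:lip}. By Kingman's theorem \cite{Ki}, $a(0,\xi_k)/k$ therefore has a finite limit almost
everywhere on $A$. By Birkhoff's theorem, $n_k/k$ has a limit in $[1,\infty)$.

Take $M=\lceil K(\omega)\rceil$. We have shown that almost surely, for every rational $v$ with
$|v|<\Lambda$, there are points $\xi_k=s_k(1,v)$ and a number $I(v,\omega)\ge0$ with
\begin{equation}\label{ray}
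s_k\to\infty,\qquad s_{k+1}/s_k\to1,\qquad\sup_kK(\xi_k)<\infty,\qquad a(0,\xi_k)/s_k\to I(v,\omega).
\end{equation}

\medskip\noindent{\bf Step 2: convergence in measure.}
Let $z_j=(t_j,x_j)$ be any sequence such that
\begin{equation}\label{seq}
t_j\to\infty,\qquad x_j/t_j\to v'\in B_\Lambda,\qquad K(z_j)=o(t_j).
\end{equation}
Let $v\in B_\Lambda$ be rational with $|v-v'|<\delta<\frac12$. Choose points $\xi_j^\pm$ of the sequence
in \eqref{ray} whose times are $(1\pm\delta+o(1))t_j$. For large $j$, Lemma \ref{lem:lip} applies to the
pairs $(\xi_j^-,z_j)$ and $(z_j,\xi_j^+)$. With \eqref{sub}, this gives
\[
a(0,\xi_j^+)-C\delta t_j-o(t_j)\le a(0,z_j)\le a(0,\xi_j^-)+C\delta t_j+o(t_j).
\]
Hence $\limsup_j|a(0,z_j)/t_j-I(v,\omega)|\le C\delta$. Taking for $z_j$ the sequence \eqref{ray} of a
rational $v'$, we see that $I(\cdot,\omega)$ extends to a Lipschitz function on $B_\Lambda$. It follows
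that $a(0,z_j)/t_j\to I(v',\omega)$ for every sequence satisfying \eqref{seq}.

Put $L(z,\omega)=tI(x/t,\omega)$, and let $\Sigma\subset\{|x|<\Lambda t\}$ be compact. We have shown
that $a(0,Nz)/N-L(z,\omega)$ tends to $0$ uniformly over $\{z\in\Sigma:K(Nz)\le\sqrt N\}$. The rest of
$\Sigma$ has measure $o(1)$, by \eqref{erg} applied to the events $\{K>M\}$. Limits in measure are
unique, so the functions obtained from different $\Lambda$ agree. Thus almost surely
\begin{equation}\label{ameas}
a(0,Nz)/N\to L(z,\omega)\qquad\text{locally in measure on }\{t>0\},
\end{equation}
with a continuous limit. This convergence is not affected by adding a fixed vector to $Nz$.

\medskip\noindent{\bf Step 3: the limit is not random.}
Let $z_0$ have positive time coordinate. From $a(0,Nz)\le a(0,z_0)+a(z_0,Nz)$ and \eqref{ameas} we get
$L(z,\omega)\le L(z,\tau_{z_0}\omega)$ almost surely. The two sides have the same law, so they are equal
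almost surely. Such $z_0$ generate the group $\R^{1+d}$, and A2 implies that $L$ is not random.

By stationarity, $a(z_0,Nz+z_1)/N\to L(z)$ locally in measure, almost surely, for any fixed $z_0$ and
$z_1$. Also $K_0(Nz)/N\to0$ locally in measure, by \eqref{erg}. Now \eqref{one} follows from \eqref{aG}.

\medskip\noindent{\bf Step 4: two moving endpoints.}
For a compact set $\Sigma\subset\{t>0\}$ put
\[
Z_n=\sup_{N\ge n}\int_\Sigma\min\big\{1,\ |N^{-1}\log G(0,N\xi)+L(\xi)|\big\}\,d\xi .
\]
The variables $Z_n$ are bounded and tend to $0$ almost surely, so $E_QZ_n\to0$. For any box $\Sigma'$,
\eqref{erg} gives
\[
\limsup_{N\to\infty}\int_{\Sigma'}\!\int_\Sigma\min\big\{1,\ |N^{-1}\log G(Nz,Nz+N\xi)+L(\xi)|\big\}
\,d\xi\,dz\le|\Sigma'|\,E_QZ_n .
\]
Letting $n\to\infty$ proves \eqref{two}. In the same way, $a(Nz,Nz')/N\to L(z'-z)$ locally in measure.

\medskip\noindent{\bf Step 5: properties of $I$.}
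Pass to the limit in $a(0,Nz')\le a(0,Nz)+a(Nz,Nz')$. This gives $L(z')\le L(z)+L(z'-z)$ for almost
every pair with $0<t<t'$, and by continuity for all of them. Since $L$ is homogeneous of degree one, it
is convex, and so is $I$.

Finally, apply Lemma \ref{lem:harn} to a suitable multiple of $G(0,N\,\cdot)$, taking for
$\Sigma_1,\Sigma_2$ small balls about $(1,v)$ and $(2,2v)$. Use \eqref{one}, and let $\eta$ and the radii
tend to $0$. The result is $-2I(v)\ge-I(v)-L_0(1,v)$, that is, $I(v)\le\frac12|v-\bar V|^2$. \qed

\section{Bounds on $c^*$ and Sharpness}

\subsection{Bounds on $c^*$}\label{sec:bounds}

The inclusion of a ball in $S$ shows that always $c^*(e)\ge\bar V\cdot e+\sqrt{2r}$. We give two
conditions under which the speeds are finite. Bounds like the one in (i) are in \cite{NX07,NX09}.

\begin{prop}\label{prop:finite}
Assume A1--A4 and one of the following conditions.
\begin{itemize}
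\item[(i)] M$_p$ holds with $g=0$. In this case $c^*(e)\le E_Q\,m+\sqrt{2r}$.
\item[(ii)] $V$ is a continuous centered Gaussian field, and
$\hat\Gamma(t)=\sup_x\|E_Q[V(0,0)\otimes V(t,x)]\|$ is integrable on $[0,\infty)$.
\end{itemize}
Then $\mu$ is finite everywhere, \eqref{lyap} holds for all $\lambda$, $S$ is bounded, and all the
conclusions of Theorems \ref{th:up} and \ref{th:low} hold.
\end{prop}

\begin{proof}
In both cases M$_p$ holds for every $p$, so it suffices to bound $H$.

(i) By \eqref{sde}, $\Phi_\lambda(t,x)\le\exp(\frac12|\lambda|^2t+|\lambda|\int_0^tm)$. The lower bound
\eqref{lyaplow} of Appendix B gives $H(\lambda)\le\frac12|\lambda|^2+|\lambda|E_Q\,m$. Now use \eqref{var}.

(ii) For $x\in\Z^d$ and integers $R\ge1$, $k\ge0$, let
$Z_k(x,R)=\int_k^{k+1}\max_{|y-x|\le R}|V(s,y)|\,ds$. We use Gaussian concentration in the following
form \cite[Chapter 5]{BLM}: if $Z$ is the almost surely finite supremum of a countable centered Gaussian
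family with variances at most $\sigma^2$, then $E_Qe^{\theta Z}\le e^{\theta E_QZ+\theta^2\sigma^2/2}<\infty$.
Covering a ball by unit cubes, we get $E_QZ_k(x,R)\le C\sqrt{\log(2+R)}$.

For a fixed sequence $(x_k,R_k)_{k<n}$, the sum $\sum_kZ_k(x_k,R_k)$ is the supremum of the Gaussian
variables $\int_0^ne(s)\cdot V(s,y(s))\,ds$, over a countable family of step functions with $|e|\le1$ and
$|y-x_k|\le R_k$ on $[k,k+1)$. Each has variance at most $2n\int\hat\Gamma$. So for $\theta>0$,
\begin{equation}\label{gauss}
E_Q\exp\Big(2\theta\sum_{k<n}Z_k(x_k,R_k)\Big)\le\exp\Big(C\theta^2n+C\theta\sum_{k<n}\sqrt{\log(2+R_k)}\Big).
\end{equation}
Let $dX=V(t,X)\,dt+dW$ with $X(0)=0$, so that $X(n)$ has density $G(0,(n,\cdot))$. Let $x_k$ be a lattice
point nearest to $X(k)$, and let $R_k$ be the least positive integer with $|X-x_k|\le R_k$ on $[k,k+1]$.
Then $|X(n)|\le2\sum_{k<n}R_k$ and
\[
R_k\le1+\sqrt d+\max_{k\le s\le k+1}|W(s)-W(k)|+Z_k(x_k,R_k).
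\]
Write $\theta R_k=-\theta R_k+2\theta R_k$, insert this bound in the second term, and sum over all
possible sequences $(x_k,R_k)$. Given $(x_k,R_k)$, there are at most $CR_k^d$ choices of $x_{k+1}$. Since
$W$ is independent of $V$, \eqref{gauss} yields
\[
E_QE\,e^{\theta|X(n)|/2}\le C_\theta^n\Big(\sum_{R\ge1}R^de^{-\theta R+C\theta\sqrt{\log(2+R)}}\Big)^n
\le e^{C'_\theta n}.
\]
By the Borel--Cantelli lemma, $\int e^{\theta|x|/2}G(0,(n,x))\,dx\le e^{(C'_\theta+1)n}$ for all large $n$.
Since \eqref{ldp} is locally uniform, $I(v)\ge\theta|v|/2-C'_\theta-1$. This holds for every $\theta$, so
$H$ is finite.
\end{proof}

Case (i) recovers the two spreading theorems of \cite{NX07} without the Gaussian and decorrelation
hypotheses. Write $x=(x_1,y)$ and $V=-b(y,t)e_1$, where $b$ is continuous, periodic in $y$, stationary and
ergodic in $t$, and $E_Q\sup_y|b(y,0)|<\infty$. A uniform random shift in $y$ gives A1--A4. In
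\cite{NX07} the initial datum is a compactly supported function of $x_1$ alone. Then
$u\le C_se^{rt-sx_1}\Phi_{se_1}$ for all real $s$, and $\Phi_{se_1}$ is independent of $x_1$ and periodic in
$y$. So \eqref{lyap} shows that $\sup_yu(t,ct,y)\to0$, uniformly for $c$ in closed sets disjoint from
$[-c^*(-e_1),c^*(e_1)]$. The interior of this interval is the projection of $\inte S$. On its compact
subsets $\inf_yu(t,ct,y)\to1$ uniformly, by comparison with compactly supported data, Theorem
\ref{th:low}(ii), and periodicity in $y$.

\subsection{Proof of Theorem \ref{th:sharp}}

For (i), let $V=b(t)e_1$, where $b$ takes independent standard Cauchy values on the unit intervals of a
uniformly shifted grid. Then $u(t,x)=u^0(t,x-e_1\int_0^tb)$, where $u^0$ is the solution without flow. The
variable $t^{-1}\int_0^tb$ is standard Cauchy for every $t$. So $u(t,t\,\cdot)$ converges in law to the
indicator function of a ball of radius $\sqrt{2r}$ with a random center.

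The flows in (ii) and (iii) are sums of rare bursts, during which small balls of fluid are carried
rigidly over long distances.

\medskip\noindent{\bf Step 1: the common construction.}
Fix a divergence-free field $\Xi\in C_c^\infty(B_2;\R^d)$ equal to $-e_1$ on $B_1$. One is obtained by
cutting off a stream function in the variables $x_1,x_2$. It has integral zero. We define bounded flows
$V^1=0$ and $V^k=V^{k-1}+b_k$ inductively, starting with $N_1=1$.

At level $k\ge2$ put $M=k(1+\|V^{k-1}\|_\infty)$. We will choose $N=N_k$, a duration $T$, and positive
functions $\rho,\nu$ on $[0,T]$ with $\int_0^T\nu=MN$. A burst is the field
\[
\nu(s)\,\Xi\Big(\frac{x-e_1\int_0^s\nu}{\rho(s)}\Big),\qquad s=-t\in(0,T),
\]
extended by zero to other times. It carries a ball of radius $\rho$ from $MNe_1$ to the origin. Let $b_k$
be the sum of its translates over a uniformly distributed coset of the lattice $N\Z\times(N/k)\Z^d$. The
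cosets at different levels are independent. We require that
\begin{equation}\label{req}
4\max\rho<N/k,\qquad 2N_{k-1}+T\le2^{-k}N,\qquad E_Q|b_k(0)|^p\le2^{-kp},
\end{equation}
where $p=d+1$ in (ii) and $p=(d+2)/2$ in (iii). We also require that the numbers $1/N_k$ be rationally
independent. Then the shifts act ergodically on the product of the tori of cosets.

By the first condition in \eqref{req}, the translates have disjoint supports. By the second and the
Borel--Cantelli lemma, almost surely $b_k=0$ on $\{|t|\le N_{k-1}\}$ for all large $k$. Thus
$V=\sum_kb_k$ is a locally finite sum, and $V=V^k$ on $\{|t|\le N_k\}$ for all large $k$. By the third,
$E_Q|V(0)|^p<\infty$ and $\bar V=0$. So A1--A4 hold.

Let $t^*\in[0,N)$ be the time at which bursts of level $k$ end. Almost surely $t^*\ge N/2$ for infinitely
many $k$. When estimating $u$ we consider only large $k$ of this kind. For them $t^*-T\ge N/4$, and
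$V=V^{k-1}$ for $0\le t\le t^*-T$. In this time interval
\[
u(t,x)\le C\exp\big((r+\tfrac12+M/k)t-x_1\big).
\]
One of the moving balls ends at a point $x^*$ with $|x^*|\le\sqrt d\,N/k$. It starts at $x^*+MNe_1$, so
$u\le e^{-MN/3}$ on it at time $t^*-T$.

Start the backward diffusion at the center of a moving ball, and let $\sigma$ be its exit time from that
ball during the burst. Up to time $\sigma$, its position relative to the center differs from $W(s)$ by at
most $s\|V^{k-1}\|_\infty\le Ms/2$. For the start $(t^*,x^*)$, \eqref{fk} gives
\begin{equation}\label{coldest}
u(t^*,x^*)\le E\big[e^{r\sigma};\ \sigma<T\big]+e^{rT-MN/3}.
\end{equation}
As $k\to\infty$, the last term tends to $0$ and $x^*/t^*\to0$. So \eqref{cold} holds provided that the
expectation in \eqref{coldest} tends to $0$.

\medskip\noindent{\bf Step 2: proof of (ii).}
With a parameter $\kappa$, take
\[
T=e^\kappa-1,\qquad\rho(s)=M(1+s),\qquad\nu(s)=\frac{MN}{\kappa(1+s)} .
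\]
Then
\[
E_Q|b_k(0)|^{d+1}=\frac{Ck^d}{N^{d+1}}\int_0^T\nu^{d+1}\rho^d\,ds=Ck^dM^{2d+1}\kappa^{-d}.
\]
We obtain \eqref{req} by choosing first $\kappa$ and then $N$ large. At the exit time,
$|W(\sigma)|\ge M(1+\sigma)/2$. Since $M\ge k$,
\[
E\big[e^{r\sigma};\ \sigma<T\big]\le\sum_{n\ge1}e^{rn}P\Big(\max_{[0,n]}|W|\ge\frac{Mn}2\Big)
\le2d\sum_{n\ge1}e^{rn-M^2n/(8d)}\to0 .
\]

\medskip\noindent{\bf Step 3: the parameters for (iii), and boundedness of $S$.}
Take $T\le1/k$, $\rho=M\sqrt T$ and $\nu=MN/T$. For $p=(d+2)/2$,
\[
E_Q|b_k(0)|^p=\frac{Ck^d}{N^{d+1}}\,T\nu^p\rho^d=Ck^dM^{p+d}N^{-d/2}.
\]
So \eqref{req} holds for large $N$, simultaneously for all $T\le1/k$. We choose $N$ first, and then take
$T$ so small that the bursts hardly affect the speed.

Let $\Lambda_k(t)$ be the supremum of $\Phi_\lambda(t,x)$ for the flow $V^k$, over all realizations, all
$x$, and $\lambda\in\{\pm e_1,\dots,\pm e_d\}$. We arrange inductively that
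\begin{equation}\label{Lam}
\Lambda_k(t)\le C_ke^{(2-2^{-k})t}\qquad\text{for all }t\ge0 .
\end{equation}
This is true for $k=1$. Given it for $k-1$, take $N$ so large that
\begin{equation}\label{Lam2}
\Lambda_{k-1}(t)+1\le e^{(2-2^{-k})t}\qquad\text{for }t\ge N/4 .
\end{equation}
By Theorem \ref{th:low}(ii) for the bounded flow $V^{k-1}$, we may also require the following. With
probability at least $1-2^{-k}$, the solution of \eqref{kpp} with flow $V^{k-1}$ satisfies
\begin{equation}\label{warm}
u\ge1-1/k\qquad\text{on }\{t\ge N/4,\ |x|\le t\sqrt r\}.
\end{equation}

Now fix $N$. Run the backward diffusions of $V^{k-1}$ and $V^k$ for time $N$, with the same Wiener process,
from the same point at a time in $t^*+N/2+N\Z$. They agree unless the first one meets the support of
$b_k$. For that, its second coordinate must come within $2\rho$ of a given coset of $(N/k)\Z$ during the
time interval $[N/2,N/2+T]$. For Brownian motion the probability of this event tends to $0$ with $T$,
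uniformly in the starting point and the coset. By Girsanov's theorem and the Cauchy--Schwarz inequality,
the same is true uniformly over drifts bounded by $M$.

Both displacements are at most $|W(N)|+CMN$, whatever the value of $T$. So for small $T$ the two
exponential moments differ by at most $1$. By \eqref{Lam2}, the one for $V^k$ is then at most
$e^{(2-2^{-k})N}$. Any time interval consists of such periods and at most two pieces of length at most
$N$. The Markov property gives \eqref{Lam} at level $k$.

For the levels $k$ selected in Step 1 and $t=N_k/4$, we have $V=V^{k-1}$ up to time $t$. Hence
$u(t,x)\le Ce^{(r+2)t-|x|_\infty}$ by \eqref{Lam2}, where $C$ depends only on $u_0$. Theorem
\ref{th:low}(i) now implies that $S\subset\{|v|_\infty\le r+2\}$.

\medskip\noindent{\bf Step 4: proof of (iii).}
A backward path started at the center of a moving ball, at any time during the burst, can leave that ball
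during the burst only if $\max_{[0,T]}|W|\ge M\sqrt T/2$. This has probability at most
$2de^{-M^2/(8d)}$, which tends to $0$. So \eqref{cold} follows from \eqref{coldest}.

Another of the balls starts within $\sqrt d\,N/k$ of the origin. By \eqref{warm} and the Borel--Cantelli
lemma, $u\ge1-1/k$ on it at time $t^*-T$, for large $k$. By \eqref{fk}, $u\ge1-o(1)$ at its center
throughout the burst. The center travels a distance $MN\ge kN$ in the direction $-e_1$. If $k>c$, it is
therefore within $\sqrt d\,N/k$ of $-cte_1$ at some time $t\in[N/4,N]$. This proves \eqref{hot}.

Finally, let $\lambda=-\delta e_1$ with $\delta>0$ small, an interior point of $\{\mu<\infty\}$. Since
$u\le Ce^{rt-\lambda\cdot x}\Phi_\lambda$, the limit \eqref{lyap} would contradict \eqref{hot} for
$c>\mu(\lambda)/\delta$. \qed

\section{Conclusions}

A finite first moment suffices for the variational principle of KPP front speeds in a stationary ergodic
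incompressible flow, and no lower moment does. Higher moments serve only to rule out small hot or cold
pockets carried by fast bursts. The sharp threshold for this is $d+1$ in general, and $(d+2)/2$ when the
speeds are finite. We have not decided whether \eqref{lyap} holds at boundary points of $\{\mu<\infty\}$
where $\mu$ is finite. We have also not treated compressible flows, or the question of the regularity of
$\mu$ raised in \cite{NX07}.

\section{Appendix A: The Kernel $G$ and Local Estimates}

We first list the classical facts that we use. For locally bounded $V$, weak solutions belong to
$W^{1,2}_{q,\loc}$ for all $q<\infty$, and It\^o's formula applies to them \cite{Kr}. The local Harnack
inequality \cite{AS} states the following. Let $h\ge0$ solve $\cP_1h=0$ in an open cylinder, and let
$\Sigma_1,\Sigma_2$ be compact subsets of it, with $\Sigma_1$ strictly earlier than $\Sigma_2$. Then
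$\max_{\Sigma_1}h\le C\min_{\Sigma_2}h$, where $C$ depends only on the geometry and on a bound for $|V|$ in
the cylinder. Since $\nabla\cdot V=0$, the adjoint $\cP_1^*$ has the same form as $\cP_1$ with time and flow
reversed, so these facts apply to it too.

The kernel $G$ is the increasing limit of the Dirichlet kernels of large balls \cite{Ar}. These have mass at
most one in each space variable, because $\cP_1$ and $\cP_1^*$ annihilate constants. By the Harnack
inequality and interior estimates, $G$ is finite, positive and continuous on $\{t<t'\}$, and it satisfies the
Chapman--Kolmogorov equation. We extend it by zero to $\{t\ge t'\}$. Away from $z=z'$ it then solves
$\cP_1G=0$ in $z'$ and $\cP_1^*G=0$ in $z$. It is the transition density of the backward diffusion, and of the
forward diffusion $dX=V\,dt+dW$, each killed at explosion.

Almost surely there is no explosion. Fix an integer $s$, and let $\chi(t,x)=\int G((s,y),(t,x))\,dy\le1$. This
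function solves $\cP_1\chi=0$ with $\chi(s,\cdot)=1$. So for $\phi\in C_c^\infty(\R^d)$,
\[
\int\phi\,(\chi(t,x)-1)\,dx=\int_s^t\!\!\int\chi\,\big(V\cdot\nabla\phi+\tfrac12\Delta\phi\big).
\]
By A1 and A4, $E_Q\chi$ and $E_Q[\chi V]$ are finite and independent of $x$. Hence the right side has mean
zero, and $\chi\equiv1$ almost surely. The forward diffusion is treated in the same way.

\medskip\noindent{\bf Cutoff functions.}
Assume M$_p$. Put $m_N(t)=m(Nt)$ and $g_N(z)=g(Nz)$, and let $p'$ be the conjugate exponent. We use cutoffs
whose boundaries move with speed $m_N$. Let $O$ be a bounded neighborhood of $z_0$; to simplify the formulas we
take coordinates centered at $z_0$. Choose $R$ with $[-3R,3R]\times\overline B_{3R}\subset O$, and put
$A_N(t)=\int_0^tm_N$. By \eqref{erg}, there are $\delta\in(0,R)$ and $C$ such that, for all large $N$,
\[
|A_N(t)|\le R/2\quad\text{for }|t|\le2\delta,\qquad\|1+g_N\|_{L^p(O)}\le C .
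\]
For a sign $\sigma=\pm1$ and $1\le\rho\le2$, let
\[
\cD_\rho=\{(t,x):\ -\rho\delta<\sigma t<\delta,\quad|x|+\sigma A_N(t)<\rho R\}.
\]
These sets lie in $O$ and contain $(-\delta,\delta)\times B_{R/2}$. For $\rho<\rho'$ put
$\phi=\chi_1(|x|+\sigma A_N(t))\,\chi_2(\sigma t)$. Here $\chi_1$ decreases smoothly from $1$ to $0$ on
$[\rho R,\rho'R]$, and $\chi_2$ increases smoothly from $0$ to $1$ on $[-\rho'\delta,-\rho\delta]$. We work
only on $\{\sigma t<\delta\}$. There $\phi=1$ on $\cD_\rho$ and $\phi=0$ off $\cD_{\rho'}$. Since $\chi_1'\le0$
and $m_N+\sigma V_N\cdot x/|x|\ge-g_N$,
\begin{equation}\label{cut}
\sigma(\phi_t+V_N\cdot\nabla\phi)\le\frac{C(1+g_N)}{\rho'-\rho},\qquad
|\nabla\phi|^2+|\Delta\phi|\le\frac{C}{(\rho'-\rho)^2}.
\end{equation}

\medskip\noindent{\bf Proof of Lemma \ref{lem:moser}.}
This is Moser's iteration \cite{Mo}. The point is that for powers of order $1/N$, the last term of
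\eqref{power} does not degenerate as $N\to\infty$. We may assume $h>0$, by adding a constant and letting it
tend to $0$. Put $\gamma=(1+2/d)/p'$. The condition $p>(d+2)/2$ says exactly that $\gamma>1$.

Let $s\ge1$, $q=U^s=h^\alpha$ with $\alpha=\pm s/N$, and $w=q^{1/2}$. Assume that
$|1-\alpha|\ge1-\gamma^{-1/2}$. Take $\sigma=-1$ if $0<\alpha<1$, and $\sigma=1$ otherwise. In both cases (a)
and (b), \eqref{power} gives
\[
\sigma\cP_Nq+\kappa|\nabla w|^2\le0,\qquad\text{where}\quad
\kappa=\frac{2|1-\alpha|}{N|\alpha|}\ge c\max\Big\{\frac1s,\frac1N\Big\}.
\]
Multiply by $\phi^2$ and integrate by parts, using $\nabla\cdot V_N=0$:
\[
\sigma\frac{d}{dt}\int\phi^2q\,dx+\kappa\int\phi^2|\nabla w|^2dx
\le\int2q\phi\,\sigma(\phi_t+V_N\cdot\nabla\phi)\,dx+\frac2N\int w\phi|\nabla w||\nabla\phi|\,dx .
\]
The last term is at most $\frac\kappa2\int\phi^2|\nabla w|^2+\frac{2}{N^2\kappa}\int q|\nabla\phi|^2$.
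Integrate in the variable $\sigma t$, and use \eqref{cut} and H\"older's inequality. We get
\[
\sup_t\int(\phi w)^2dx+\iint|\nabla(\phi w)|^2\le\frac{Cs}{(\rho'-\rho)^2}\|q\|_{L^{p'}(\cD_{\rho'})}.
\]
By the parabolic Sobolev inequality, the left side is at least $c\|(\phi w)^2\|_{L^{1+2/d}}$. Therefore
\begin{equation}\label{step}
\|U\|_{L^{\gamma sp'}(\cD_\rho)}\le\Big(\frac{Cs}{(\rho'-\rho)^2}\Big)^{1/s}\|U\|_{L^{sp'}(\cD_{\rho'})}.
\end{equation}

Given $\beta\ge\gamma p'$, choose $s_0\in(\beta/(\gamma p'),\beta/p']$ with $\log_\gamma(N/s_0)\in\frac12+\Z$.
Then every $s_j=s_0\gamma^j$ satisfies the condition on $\alpha$. In case (b), iterate \eqref{step} with $s=s_j$
and radii $1+2^{-j}$. In case (a), iterate with $\sigma=-1$ as long as $s_j<N$. Then continue with $\sigma=1$,
using new sets $\cD_\rho$ constructed inside $(-\delta,\delta)\times B_{R/2}$. In both cases we end on a
neighborhood $O_1$ that is independent of $N$ and $\beta$, and the product of the constants is at most
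\[
\prod_{j\ge0}(C4^js_j)^{1/s_j}\le(C\beta)^{C/\beta}.
\]
Since $\|U\|_{L^{s_0p'}(O)}\le C^{1/\beta}\|U\|_{L^\beta(O)}$, this proves \eqref{moser}. Reversing time gives the
adjoint case. \qed

\medskip\noindent{\bf Proof of Lemma \ref{lem:dg}.}
We use De Giorgi's iteration near a point of the open set, with $\sigma=1$. Fix $\frac12<\theta<\theta'<1$, and put
\[
\theta_j=\theta+2^{-j}(\theta'-\theta),\qquad\rho_j=1+2^{-j},\qquad y_j=|\cD_{\rho_j}\cap\{u_N<\theta_j\}| .
\]
Let $w=(\theta_j-u_N)_+$ and $\Psi=\theta_jw^2/2-w^3/3$, so that $w^2/12\le\Psi\le w^2$. Where $w>0$ we have
$f(u_N)\ge\zeta_{\theta'}(\theta_j-w)$. By the inequality of arithmetic and geometric means,
\[
-\cP_Nw^2=2Nwf(u_N)+\frac{|\nabla w|^2}{N}\ge c\sqrt{w(\theta_j-w)}\,|\nabla w|\ge c|\nabla\Psi|,
\]
with $c$ independent of $N$ and $j$. Multiply by the cutoff $\phi$ for the radii $\rho_{j+1}<\rho_j$, and use
\eqref{cut}:
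\[
\sup_t\int\phi\Psi\,dx+\iint|\nabla(\phi\Psi)|\le C4^j\int_{\cD_{\rho_j}}(1+g_N)w^2\le C4^jy_j^{1/p'} .
\]
The Sobolev and H\"older inequalities give $\int|F|^{1+1/d}dx\le C\|\nabla F\|_{L^1}\|F\|_{L^1}^{1/d}$. So the left
side is at least $c\|\phi\Psi\|_{L^{1+1/d}}\ge c4^{-j}y_{j+1}^{d/(d+1)}$. Thus
\[
y_{j+1}\le C^{j+1}y_j^{\gamma},\qquad\gamma=\frac{d+1}{dp'},
\]
and $\gamma>1$ because $p>d+1$. It follows that $y_j\to0$ if $y_0$ is below a threshold independent of $N$. By
hypothesis, this is the case for large $N$. Hence $u_N\ge\theta$ on $(-\delta,\delta)\times B_{R/2}$ for large $N$.
This neighborhood does not depend on $\theta$, so the lemma is proved. \qed

\section{Appendix B: Lyapunov Exponent $\mu(\lambda)$}

Throughout this section M$_p$ holds with $p>(d+2)/2$.

\medskip\noindent{\bf Proof of Proposition \ref{prop:unif}.}
Let $U_N(z,z')=G(Nz,Nz')^{1/N}$. By \eqref{two}, $U_N\to e^{-L(z'-z)}$ locally in measure on all of
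$\R^{1+d}\times\R^{1+d}$, since both sides vanish for $t\ge t'$. Because $G$ has mass one, $U_N^N$ is bounded in
$L^1_{\loc}$. So the convergence holds in $L^\beta_{\loc}$ for every $\beta<\infty$.

Let $z_0\ne z_0'$, and let $O,O'$ be disjoint bounded neighborhoods of these points. Apply Lemma
\ref{lem:moser}(a) in the variable $z'$, and its adjoint version in the variable $z$. This gives neighborhoods
$O_1,O_1'$ with
\[
\sup_{O_1\times O_1'}U_N^\beta\le(C\beta)^{2C}\int_{O\times O'}U_N^\beta .
\]
Letting $N\to\infty$ and then $\beta\to\infty$, we obtain
\begin{equation}\label{ub}
\limsup_{N\to\infty}\ \sup_{O_1\times O_1'}\frac1N\log G(Nz,Nz')\le-\inf_{O\times O'}L(z'-z).
\end{equation}
Now let $t_0<t_0'$. Take $O,O'$ small, and choose $M>\sup_{O\times O'}L(z'-z)$. The function
$(G(Nz,Nz')+e^{-MN})^{-1/N}$ is bounded by $e^M$, and it converges in measure on $O\times O'$ to $e^{L(z'-z)}$. The
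same argument with Lemma \ref{lem:moser}(b) gives
\[
\liminf_{N\to\infty}\ \inf_{O_1\times O_1'}\frac1N\log G(Nz,Nz')\ge-\sup_{O\times O'}L(z'-z).
\]
Since $L$ is continuous on $\{t>0\}$, a covering argument shows that \eqref{two} holds locally uniformly. The same
follows for \eqref{one}.

Finally, $-L(t,x)\le-\lambda\cdot x+H(\lambda)t$ on all of $\R^{1+d}$, and the right side is continuous. Cover the
compact set $\{|z'-z|=1,\ |z'|\le R\}$ by finitely many small products $O_1\times O_1'$, and apply \eqref{ub} to each.
Taking for $N$ the distance between the two points in \eqref{tail} proves that inequality. \qed

\medskip\noindent{\bf Proof of Lemma \ref{lem:mu}(ii).}
It remains to prove \eqref{lyap}. We have
\[
\Phi_\lambda(t,x)=\int G((0,y),(t,x))\,e^{\lambda\cdot(x-y)}\,dy .
\]
Restrict the integral to $y\in x-tv+B_1$, and use the locally uniform form of \eqref{two} with $N=t$. Taking the
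supremum over $v$, we get for every $\lambda$
\begin{equation}\label{lyaplow}
\liminf_{t\to\infty}\ \inf_{|x|\le Rt}\frac1t\log\Phi_\lambda(t,x)\ge\sup_v\,[\lambda\cdot v-I(v)]=H(\lambda).
\end{equation}
This settles the case $H(\lambda)=\infty$. Let $\lambda$ be an interior point of $\{H<\infty\}$. Apply \eqref{tail} to
the $2d$ vectors $\lambda\pm\delta e_i$, with $\delta$ small and $\eta=\delta/(2\sqrt d)$. For large $t$, all
$|x|\le Rt$ and all $y$, this gives
\[
G((0,y),(t,x))\,e^{\lambda\cdot(x-y)}\le\exp\Big(t\max_{i,\pm}H(\lambda\pm\delta e_i)+\eta t-\eta|x-y|\Big).
\]
Integrate in $y$, let $t\to\infty$, and then let $\delta\to0$. The convex function $H$ is continuous at $\lambda$, so we
obtain the upper bound matching \eqref{lyaplow}. \qed

\end{document}
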